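\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb, amsfonts, enumerate}

\newcommand{\msf}{\mathsf}
\newcommand{\RCA}{\msf{RCA}}
\newcommand{\WKL}{\msf{WKL}}
\newcommand{\ACA}{\msf{ACA}}
\newcommand{\ATR}{\msf{ATR}}
\newcommand{\PCA}{\Pi^1_1\text{-}\msf{CA}}
\newcommand{\FST}{\msf{FST}}
\newcommand{\MDF}{\msf{MDF}}
\newcommand{\setN}{\mathbb{N}}
\newcommand{\setZ}{\mathbb{Z}}
\newcommand{\setR}{\mathbb{R}}
\newcommand{\until}[1]{\!\upharpoonright_{#1}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\tree}{\mathcal{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\numberwithin{equation}{section}

\begin{document}

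\title{On The Strength of Two Structure Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the reverse mathematical strength of Furstenberg's structure theorem for minimal distal systems. Over $\ACA_0$, it is equivalent to $\ATR_0$. The equivalence holds already for a single homeomorphism, and the tower of isometric extensions need not be the canonical one. We also prove that the existence of a maximal distal factor is equivalent to $\PCA_0$. Every computable minimal distal system has a hyperarithmetical tower, but no level of the hyperarithmetical hierarchy contains towers for all of them.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Two points of a dynamical system are \textit{proximal} if the dynamics brings them arbitrarily close together. A system is \textit{distal} if this never happens to distinct points, and \textit{minimal} if every orbit is dense. An isometry of a compact space is distal. So is the map $(x,y)\mapsto(x+a,y+x)$ of the torus, although it preserves no compatible metric. This map is obtained from a rotation by a second step that is isometric on each fibre. Furstenberg \cite{Furstenberg} showed that every minimal distal system is obtained by steps of this kind, provided that transfinitely many are allowed.

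\begin{theorem}[Furstenberg's structure theorem]
Let a group act minimally and distally on a compact metric space $X$. Then there are a countable ordinal $\alpha$ and a chain of factors $(X_\beta)_{\beta\le\alpha}$ of $X$ such that $X_0$ is a point, $X_\alpha=X$, each $X_{\beta+1}$ is an isometric extension of $X_\beta$, and $X_\lambda$ is the inverse limit of the earlier factors whenever $\lambda$ is a limit.
\end{theorem}

Such a chain is called a \textit{Furstenberg tower}. A system that is not distal still has a largest distal factor, by a theorem of Ellis and Gottschalk \cite{Ellis_Gottschalk}, and Furstenberg's theorem then describes that factor.

In this paper we find the axioms needed to prove these two theorems. Furstenberg's theorem is the model for the structure theory of minimal systems \cite{Veech, EGS}, and for the structure theorem behind the ergodic proof of Szemer\'edi's theorem. The reverse mathematics of topological dynamics has so far concentrated on recurrence. Blass, Hirst and Simpson \cite{BHS} proved Hindman's theorem and the Auslander-Ellis theorem in $\ACA_0^+$; see \cite{Liao, Liu_Patey} for recent work on the complexity of the solutions. Day \cite{Day} showed that the existence of recurrent points is equivalent to $\WKL$, and that the existence of almost periodic points lies strictly between $\WKL$ and $\ACA$.

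The work closest to ours is that of Beleznay and Foreman \cite{Beleznay_Foreman}. They proved that the heights of minimal distal systems are unbounded among the countable ordinals, and that distality is a complete coanalytic property. Avigad and Towsner \cite{Avigad_Towsner} studied the logical strength of the Furstenberg-Zimmer tower of ergodic theory, which they associate with $\Pi^1_1$ comprehension. These results do not determine the strength of Furstenberg's theorem, for two reasons. First, a tall system need not have a complicated tower. If a system is presented as an iterated skew product along a well-ordering, then a tower can be read off from the presentation. Second, the classical proofs work inside the enveloping group, which is in general not metrizable and has no direct representation in second order arithmetic.

We will consider actions of countable groups on compact metric spaces, and study the following principles.
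\begin{enumerate}
\item $\FST$: Every minimal distal system has a Furstenberg tower.
\item $\MDF$: Every minimal system has a maximal distal factor.
\end{enumerate}

\begin{theorem}
\label{thm: main}
Over $\ACA_0$, $\FST$ is equivalent to $\ATR_0$, and $\MDF$ is equivalent to $\PCA_0$. Both equivalences remain true if the principles are restricted to actions of $\setZ$.
\end{theorem}

Section~\ref{sect: coding} formalizes the two principles. In Sections~\ref{sect: proximal} and~\ref{sect: isometric}, we construct a single step of the tower in $\ACA_0^+$, by an argument that uses only finite tuples of points. In Section~\ref{sect: upper}, we iterate this step and prove $\FST$ in $\ATR_0$.

The main construction of the paper is in Section~\ref{sect: construction}. It turns a countable linear order $Q$ into a minimal homeomorphism that is distal exactly when $Q$ is scattered. In Section~\ref{sect: reversal}, we show that \textit{every} tower for this homeomorphism yields a list of the initial segments of $Q$, and deduce $\ATR_0$. Section~\ref{sect: MDF} treats $\MDF$. Section~\ref{sect: complexity} gives the consequences for computable systems and ends with some questions.

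\section{Topological Dynamics in $\ACA_0$}
\label{sect: coding}

\noindent We use the codings of Simpson \cite{Simpson}. A compact metric space is a complete separable metric space together with a sequence of finite $2^{-n}$-nets. An open set is coded by an enumeration of basic balls, and a closed set by a code for its complement. Our spaces are non-empty, and finite products carry the maximum metric. We use freely that $\ACA_0$ proves sequential compactness, the Heine-Borel theorem, the uniform continuity of continuous maps on compact spaces, and the Baire category theorem \cite[Chapters II--IV]{Simpson}. The next lemma collects the routine facts that make our definitions arithmetical.

\begin{lemma}[$\ACA_0$]
\label{lemma: coding}
In compact metric spaces, the following hold uniformly in the codes. Here $C, C', C_n$ are closed and $U, U_n$ are open.
\begin{enumerate}
\item The statements $C\cap U\ne\emptyset$, $C\subseteq U$ and $C\subseteq C'$ are arithmetical.
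\item We can arithmetically find codes for $\bigcap_n C_n$, for the closure of $\bigcup_n(C_n\cap U_n)$, and for the image of $C$ under a continuous map. If $C\neq\emptyset$, we can arithmetically find a dense sequence in $C$, so $C$ is itself a compact metric space.
\item If a real-valued function on $C$ has an arithmetical definition and is continuous at every point, then we can arithmetically find a code for it.
\end{enumerate}
\end{lemma}
\begin{proof}
Non-emptiness of a closed set is a $\Pi^0_1$ property \cite[Theorem IV.1.7]{Simpson}. An open set is the union of a sequence of closed balls, and (1) follows. A closure, or an image, is coded by the set of basic balls that miss the set in question. To find a point of $C$ in a basic ball that meets $C$, repeatedly pass to the first ball of at most half the radius that lies formally inside the last one and still meets $C$. For (3), the values of the function on a dense sequence form an arithmetical sequence of reals. By sequential compactness the function is uniformly continuous on that sequence, and its least modulus is arithmetical.
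\end{proof}

For relations $A$ and $B$ on $X$, we write $A\circ B$ for the relation that holds of $(x,z)$ if $(x,y)\in A$ and $(y,z)\in B$ for some $y$. A composition of closed relations is a projection of a closed set, so Lemma~\ref{lemma: coding} provides a code for it. Other compositions will be used only as abbreviations. We write $\Delta$ for the diagonal of $X^2$.

\begin{definition}
A \textit{system} $(X,\Gamma)$ consists of a compact metric space $X$, a countable group $\Gamma$, and a sequence of continuous maps $x\mapsto\gamma x$ forming an action of $\Gamma$. The group acts on $X^2$ coordinatewise. Let
\[F(x,y)=\inf_{\gamma\in\Gamma} d(\gamma x,\gamma y).\]
The pair $(x,y)$ is \textit{proximal} if $F(x,y)=0$. The system is \textit{distal} if every proximal pair lies in $\Delta$. A non-empty closed invariant set is \textit{minimal} if the orbit of each of its points is dense in it. The system is \textit{minimal} if $X$ is.
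\end{definition}

Each set $\{F<\epsilon\}$ is open and invariant. To avoid forming quotient spaces, we represent a factor by the relation of having the same image.

\begin{definition}
A \textit{factor relation} is a closed invariant equivalence relation $R\subseteq X^2$.
\begin{enumerate}
\item $X$ is \textit{distal over} $R$ if every proximal pair in $R$ lies in $\Delta$.
\item $R$ has \textit{distal quotient} if every pair whose orbit closure meets $R$ belongs to $R$. A \textit{maximal distal factor} is a least factor relation with distal quotient.
\item A factor relation $R'\subseteq R$ is \textit{isometric over} $R$ if there is a continuous invariant function $\rho:R\to\setR$ that is a pseudometric on each $R$-class and has zero set $R'$.
\end{enumerate}
\end{definition}

These say respectively that $X\to X/R$ is a distal extension, that $X/R$ is distal, and that $X/R'\to X/R$ is an isometric extension. By Lemma~\ref{lemma: coding}, being a factor relation is an arithmetical property of a closed set.

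For a closed set $C\subseteq X^2$, define
\[C^*=\bigcap_k \cl\bigl(C\cap\{F<2^{-k}\}\bigr).\]
This is a closed subset of $C$, it is monotone in $C$, and its code is arithmetical in that of $C$. When $R$ is a factor relation, $R^*$ is known as the relative regionally proximal relation.

\begin{definition}
\label{def: tower}
Let $L$ be a well-ordering with first element $0$ and last element $\alpha$. Let $(R_\beta)_{\beta\in L}$ be a decreasing sequence of factor relations such that $R_\alpha=\Delta$ and $R_\lambda=\bigcap_{\beta<\lambda}R_\beta$ for every limit $\lambda$.
\begin{enumerate}
\item The sequence is a \textit{Furstenberg tower from} $R_0$ if it comes with a sequence of functions $\rho_\beta$ witnessing that each $R_{\beta+1}$ is isometric over $R_\beta$.
\item It is a \textit{weak tower from} $R_0$ if $R_\beta^*\subseteq R_{\beta+1}$ for all $\beta<\alpha$.
\end{enumerate}
If $R_0$ is not mentioned, then $R_0=X^2$.
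\end{definition}

\begin{lemma}[$\ACA_0$]
\label{lemma: weak}
Every Furstenberg tower is a weak tower.
\end{lemma}
\begin{proof}
Fix $\beta<\alpha$ and $\eta>0$. As $\rho_\beta$ is uniformly continuous and vanishes on $\Delta$, there is a $k$ such that $\rho_\beta(x,y)\le\eta$ whenever $(x,y)\in R_\beta$ and $d(x,y)<2^{-k}$. By invariance $\rho_\beta\le\eta$ on $R_\beta\cap\{F<2^{-k}\}$, and hence on $R_\beta^*$.
\end{proof}

Some accounts of the structure theorem use equicontinuous extensions in place of isometric ones, and some require each extension to be maximal. All of these produce weak towers. We will prove the existence of Furstenberg towers with $R_{\beta+1}=R_\beta^*$, and derive $\ATR_0$ from the existence of weak towers. So the choice between these formulations does not affect Theorem~\ref{thm: main}.

\section{Proximal Points}
\label{sect: proximal}

\noindent The theory $\ACA_0^+$ adds the existence of $\omega$-jumps to $\ACA_0$, and is contained in $\ATR_0$. We need it only for the iterated form of Hindman's theorem. A \textit{block sequence} is a sequence of non-empty finite sets $b_0,b_1,\ldots$ with $\max b_i<\min b_{i+1}$.

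\begin{theorem}[Blass, Hirst and Simpson \cite{BHS}]
\label{thm: IHT}
$\ACA_0^+$ proves that for every sequence $(c_n)$ of finite colorings of the finite subsets of $\setN$, there is a block sequence $(b_i)$ such that each $c_n$ is constant on the non-empty finite unions of the sets $b_i$ with $i\ge n$.
\end{theorem}

The version for sums gives this version for unions on grouping terms so that their binary expansions are separated. The following lemma is a relative form of the Auslander-Ellis theorem. Its proof follows the derivation of that theorem in \cite{BHS}.

\begin{lemma}[$\ACA_0^+$]
\label{lemma: AE}
Let $(X,\Gamma)$ be minimal and let $C\subseteq X^2$ be closed and invariant. If the orbit closure of $(x,y)$ meets $C$, then there is an $x'$ proximal to $x$ with $(x',y)\in C$.
\end{lemma}
\begin{proof}
The intersection of $C$ with the orbit closure is non-empty, closed and invariant. By minimality its second projection is $X$, so it contains a pair $(u,y)$.

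We define $\gamma_0,\gamma_1,\ldots$ by recursion. For $a=\{i_1<\dots<i_k\}$ write $\gamma_a=\gamma_{i_1}\cdots\gamma_{i_k}$, and let $\gamma_\emptyset$ be the identity. Let $\gamma_n$ be the first element of $\Gamma$ such that
\[d\bigl(\gamma_a\gamma_n(x,y),\gamma_a(u,y)\bigr)<2^{-n}\quad\text{for all }a\subseteq\{0,\dots,n-1\}.\]
Any element that moves $(x,y)$ close enough to $(u,y)$ has this property. For non-empty $a$, the pair $\gamma_a(x,y)$ is then within $2^{-\max a}$ of $C$. Induction on $|a|$ gives $d(\gamma_ay,y)<\sum_{i\in a}2^{-i}$.

Let $c_n(a)$ be the first point of the $n$th net that is within $2^{-n}$ of $\gamma_ax$, and take $(b_i)$ as in Theorem~\ref{thm: IHT}. Then $x'=\lim_i\gamma_{b_i}x$ exists, and $d(\gamma_ax,x')\le2^{1-n}$ whenever $a$ is a non-empty union of blocks $b_i$ with $i\ge n$. As $\gamma_{b_i}y\to y$, we have $(x',y)\in C$. Finally,
\[\gamma_{b_n}x'=\lim_i\gamma_{b_n\cup b_i}x\]
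is within $2^{1-n}$ of $x'$, and so is $\gamma_{b_n}x$. Hence $F(x,x')=0$.
\end{proof}

\begin{corollary}[$\ACA_0^+$]
\label{cor: semisimple}
If $(X,\Gamma)$ is minimal and distal over $R$, then the orbit closure of every pair in $R$ is minimal.
\end{corollary}
\begin{proof}
Let $(x,y)\in R$, and let $C$ be a non-empty closed invariant subset of its orbit closure. Take $x'$ as in Lemma~\ref{lemma: AE}. Both $(x,y)$ and $(x',y)$ lie in $R$, so $(x,x')\in R$. Hence $x'=x$, and $(x,y)\in C$.
\end{proof}

\section{Isometric Extensions}
\label{sect: isometric}

\noindent In this section we work in $\ACA_0^+$, with a minimal system $(X,\Gamma)$ that is distal over a factor relation $R$. We will show that $R^*$ is a factor relation and is isometric over $R$. This fact is classical \cite{Ellis, Auslander}. The function $F$ and the idea of using its sublevel sets as neighborhoods are Furstenberg's. Lemma~\ref{lemma: transitive} corresponds to the step in the classical proofs which shows that the closed neighborhoods of the identity intersect in a subgroup. What we need is a proof that does not mention the enveloping group.

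Open sets and neighborhoods are taken relative to $R$. Let $W_\epsilon=R\cap\{F<\epsilon\}$. This set is open, invariant and symmetric, and contains $\Delta$. By Corollary~\ref{cor: semisimple}, $R$ is a union of minimal sets. We will repeatedly use that an invariant set which is open or closed contains every minimal set that it meets. Each statement below also has a mirror image, obtained by exchanging the two coordinates.

\begin{lemma}
\label{lemma: base}
Let $N\subseteq R$ be minimal.
\begin{enumerate}
\item For every $\epsilon>0$, $N\circ W_\epsilon$ is a neighborhood of $N$.
\item If $O\supseteq N$ is open and invariant, then $N\circ W_\epsilon\subseteq O$ for some $\epsilon>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). Let $B$ be a closed ball of the space $N$ with radius $\epsilon/4$, and let $\pi$ be the first projection. Finitely many translates of $B$ cover $N$, and $\pi(N)=X$. So finitely many translates of the closed set $\pi(B)$ cover $X$, and $\pi(B)$ contains a non-empty open set $U$. Fix $(x_0,z_0)\in B$ with $x_0\in U$, and let
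\[V=\{(x,z)\in R\colon x\in U\text{ and }d(z,z_0)<\epsilon/2\}.\]
If $(x,z)\in V$, choose $y$ with $(x,y)\in B$. Then $(y,z)\in R$ and $d(y,z)<\epsilon$. Hence $V\subseteq N\circ W_\epsilon$. The same inclusion holds for the union of the translates of $V$. This union is open and invariant and meets $N$, so it contains $N$.

(2). Choose $\epsilon$ so that every pair in $R$ within $\epsilon$ of $N$ belongs to $O$. If $(x,y)\in N$ and $d(\gamma y,\gamma z)<\epsilon$, where $(y,z)\in R$, then $(\gamma x,\gamma z)\in O$. Hence $(x,z)\in O$.
\end{proof}

\begin{lemma}
\label{lemma: closure}
Let $(x,z)\in R$.
\begin{enumerate}
\item If $C\subseteq R$ is closed and invariant, and $(x,z)\in C\circ W_\epsilon$ for all $\epsilon>0$, then $(x,z)\in C$.
\item If $O\subseteq R$ is open and invariant, and $(x,z)\in\cl(O)$, then $(x,z)\in O\circ W_\epsilon$ for all $\epsilon>0$.
\end{enumerate}
\end{lemma}
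\begin{proof}
Let $N$ be the orbit closure of $(x,z)$.

(1). The orbit comes within $\epsilon$ of $C$ for every $\epsilon$. So $N$ meets $C$, and $N\subseteq C$.

(2). By Lemma~\ref{lemma: base}, $N\circ W_\epsilon$ meets $O$. So there are points with
\[(x',z')\in N,\qquad (z',y')\in W_\epsilon,\qquad (x',y')\in O.\]
Choose $\gamma_n$ such that $\gamma_n(x',z')\to(x,z)$, and pass to a subsequence along which $\gamma_ny'$ converges to a point $y$. The orbit closure of $(x',y')$ is minimal, so it is contained in $O$. Hence $(x,y)\in O$. For the same reason, $(z,y)\in W_\epsilon$.
\end{proof}

\begin{lemma}
\label{lemma: transitive}
If $O\subseteq R$ is open and invariant, then $\cl(O)\circ R^*\subseteq\cl(O)$. Consequently $R^*$ is a factor relation, and each $\cl(W_\epsilon)$ is a neighborhood of $R^*$.
\end{lemma}
\begin{proof}
First suppose that $(u,y)\in O$ and $(y,z)\in R^*$. Apply Lemma~\ref{lemma: base}(2) to the orbit closure $N$ of $(u,y)$, to get $\eta$ with $N\circ W_\eta\subseteq O$. As $(y,z)\in\cl(W_\eta)$, Lemma~\ref{lemma: closure}(2) gives $(y,z)\in W_\eta\circ W_\epsilon$ for every $\epsilon$. So $(u,z)\in O\circ W_\epsilon$ for every $\epsilon$, and $(u,z)\in\cl(O)$ by Lemma~\ref{lemma: closure}(1).

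Now suppose that $(x,y)\in\cl(O)$ and $(y,z)\in R^*$. For every $\epsilon$, the mirror image of Lemma~\ref{lemma: closure}(2) gives $u$ with $(x,u)\in W_\epsilon$ and $(u,y)\in O$. By the first paragraph, $(x,z)\in W_\epsilon\circ\cl(O)$. The mirror image of Lemma~\ref{lemma: closure}(1) now gives $(x,z)\in\cl(O)$.

Taking $O=W_\epsilon$ for all $\epsilon$ shows that $R^*$ is transitive. It is clearly reflexive, symmetric and invariant. By symmetry we also have $R^*\circ W_\epsilon\subseteq\cl(W_\epsilon)$, and the left side is a neighborhood of each minimal subset of $R^*$ by Lemma~\ref{lemma: base}(1).
\end{proof}

\begin{proposition}
\label{prop: isometric}
$R^*$ is isometric over $R$. A code for a witnessing function can be found arithmetically, uniformly in $R$.
\end{proposition}
\begin{proof}
We use the chain construction from the metrization lemma for uniform spaces \cite[Chapter 6]{Kelley}. Let $C_k=\cl(W_{2^{-k}})$ and $E_0=R$. Given a closed neighborhood $E_n$ of $R^*$, let $E_{n+1}=C_k$ for the least $k>n$ such that $C_k\circ C_k\circ C_k\subseteq E_n$.

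To see that $k$ exists, let $U$ be the interior of $E_n$. Consider the quadruples $(x_0,\dots,x_3)$ whose consecutive pairs lie in $C_k$ and which have $(x_0,x_3)\notin U$. These form a decreasing sequence of closed sets. Their intersection is empty because $R^*$ is transitive, so one of them is empty. By Lemma~\ref{lemma: transitive}, $E_{n+1}$ is again a neighborhood of $R^*$. The sets $E_n$ decrease to $R^*$.

A \textit{chain} from $x$ to $y$ is a sequence $x=x_0,\dots,x_m=y$ together with numbers $n_1,\dots,n_m$ such that $(x_{i-1},x_i)\in E_{n_i}$. Its \textit{weight} is $\sum_i2^{-n_i}$. For $(x,y)\in R$, let $\rho(x,y)$ be the infimum of the weights of chains from $x$ to $y$. This function is invariant, is a pseudometric on each class, and is at most $2^{-n}$ on $E_n$. It is arithmetically defined, because the compositions $E_{n_1}\circ\dots\circ E_{n_m}$ are uniformly closed.

\begin{claim}
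The ends of a chain of weight $w<2^{-n}$ form a pair in $E_n$.
\end{claim}
\begin{proof}
Use induction on the length of the subchains of a given chain. Choose a link such that the parts before and after it each have weight at most $w/2$. The ends of each part are equal, or form a pair in $E_{n+1}$ by induction. The chosen link also lies in $E_{n+1}$, because its weight is less than $2^{-n}$. Now use $E_{n+1}\circ E_{n+1}\circ E_{n+1}\subseteq E_n$.
\end{proof}

It follows that the zero set of $\rho$ is $R^*$. It remains to prove continuity. Let $N\subseteq R$ be minimal and let $p,p'\in N$. Take $\gamma_i$ with $\gamma_ip\to p'$. Along a subsequence, the images of a chain for $p$ converge to a chain for $p'$ of the same weight. So $\rho(p')\le\rho(p)$, and by symmetry $\rho$ is constant on $N$. Given $n$, choose $\epsilon$ with $W_\epsilon\subseteq E_n$. By the triangle inequality, $\rho$ is within $2^{-n}$ of this constant on $N\circ W_\epsilon$, which is a neighborhood of $N$. Hence $\rho$ is continuous, and Lemma~\ref{lemma: coding} provides its code.
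\end{proof}

\section{Proving $\FST$ in $\ATR_0$}
\label{sect: upper}

\noindent The usual reason that the tower stops is that a decreasing sequence of closed sets must become constant at a countable stage. That principle is too strong for $\ATR_0$, since it yields the Cantor-Bendixson theorem. Instead we show that a tower along an ill-founded ordering would produce a proximal pair, and apply the method of pseudohierarchies \cite[Section V.4]{Simpson}.

\begin{lemma}[$\ACA_0$]
\label{lemma: Baire}
Suppose that $X$ is distal over $R$, and that $C\subseteq R$ is closed with $C\subseteq C^*$. Then $C\subseteq\Delta$.
\end{lemma}
\begin{proof}
Each open set $\{F<2^{-k}\}$ is dense in $C$. By the Baire category theorem, the proximal pairs are dense in $C$. They all lie in the closed set $\Delta$.
\end{proof}

With Proposition~\ref{prop: isometric}, this shows that $\ACA_0^+$ already proves that a minimal distal system with more than one point has a non-trivial isometric factor. The next theorem includes the relative form of the structure theorem, which is due to Ellis \cite{Ellis}.

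\begin{theorem}[$\ATR_0$]
\label{thm: upper}
If $(X,\Gamma)$ is minimal and distal over $R$, then there is a Furstenberg tower from $R$ with $R_{\beta+1}=R_\beta^*$ for all $\beta<\alpha$. In particular, $\FST$ holds.
\end{theorem}
\begin{proof}
A \textit{hierarchy} along a linear order $L$ is a sequence of closed sets such that
\[R_\beta=R\cap\bigcap_{\gamma<\beta}R_\gamma^*\quad\text{for all }\beta\in L.\]
By arithmetical transfinite recursion, every well-ordering carries a hierarchy. Let $\varphi(L)$ say that $L$ is a linear order carrying a hierarchy in which no $R_\beta$ is contained in $\Delta$. This is a $\Sigma^1_1$ formula.

\begin{claim}
If $\varphi(L)$ holds, then $L$ is a well-ordering.
\end{claim}
\begin{proof}
Suppose that $\beta_0>\beta_1>\cdots$, and let $C$ be the closure of $\bigcup_nR_{\beta_n}$. For each $n$ we have $R_{\beta_n}\subseteq R_{\beta_{n+1}}^*\subseteq C^*$. So $C\subseteq C^*$, and $R_{\beta_0}\subseteq\Delta$ by Lemma~\ref{lemma: Baire}.
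\end{proof}

Provably in $\ACA_0$, no $\Sigma^1_1$ formula defines the class of well-orderings \cite[Theorem V.1.9]{Simpson}. So $\varphi(L)$ fails for some well-ordering $L$. Take a hierarchy along $L$, and cut $L$ off at the least $\alpha$ with $R_\alpha\subseteq\Delta$.

The definition of a hierarchy gives $R_0=R$, $R_{\beta+1}=R_\beta^*$, and $R_\lambda=\bigcap_{\beta<\lambda}R_\beta$ at limits. By arithmetical transfinite induction, using Lemma~\ref{lemma: transitive} at successors, every $R_\beta$ is a factor relation. In particular $R_\alpha=\Delta$. The functions $\rho_\beta$ are given uniformly by Proposition~\ref{prop: isometric}.
\end{proof}

\section{Systems from Linear Orders}
\label{sect: construction}

\noindent We now work in $\ACA_0$ and fix a countably infinite linear order $Q$, whose domain is a subset of $\setN$. A linear order is \textit{scattered} if the dyadic rationals of $[0,1]$ cannot be embedded in it.

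Let $G$ be the group of unit quaternions. Its metric $|g-h|$ is invariant under multiplication on either side. Let $Y=G^Q$, a compact group under pointwise multiplication, with identity $e$. We will build a system in which the difference $z'z^{-1}$ of two points behaves like a jointed chain in $G$, with one joint for each element of $Q$. The dynamics can bend the chain at any joint. A rigid link keeps its length, and so keeps the two points apart. A chain with densely many joints can be folded into an arbitrarily small ball.

For $q\in Q$ and $g\in G$, define three homeomorphisms of $Y$:
\begin{align*}
(A_{q,g}z)_r&=z_rg^{-1} &&\text{for } r=q,\\
(P_{q,g}z)_r&=z_q\,g\,z_q^{-1}z_r &&\text{for } r>q,\\
(B_{q,g}D)_r&=D_q\,g\,D_q^{-1}D_r\,g^{-1} &&\text{for } r>q.
\end{align*}
In each case the remaining coordinates are unchanged. For fixed $q$, each of the three families is a continuous action of $G$. We call the maps $A_{q,g}$ and $P_{q,g}$ \textit{moves}, and the maps $B_{q,g}$ \textit{bends}. A bend at $q$ applies to all coordinates $r\ge q$ a single isometry of $G$ that fixes $D_q$.

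Suppose that $D=z'z^{-1}$. Applying $A_{q,g}$ to both $z$ and $z'$ does not change $D$. For $P_{q,g}$, let $h=z_qgz_q^{-1}$. Then $z'_qg(z'_q)^{-1}=D_qhD_q^{-1}$, and so
\begin{equation}
\label{e: bend}
(P_{q,g}z')(P_{q,g}z)^{-1}=B_{q,h}D.
\end{equation}

\subsection*{Construction} We combine all the moves into one homeomorphism by the conjugation method of Anosov and Katok \cite{Anosov_Katok}, as it was applied to skew products by Glasner and Weiss \cite{Glasner_Weiss}. For $q\in Q$ and a pure unit quaternion $v$ with rational coordinates, the maps
\[t\mapsto A_{q,\exp(2\pi tv)}\qquad\text{and}\qquad t\mapsto P_{q,\exp(2\pi tv)}\]
are continuous actions of $\setR/\setZ$ on $Y$. List these actions as $\Phi^1,\Phi^2,\ldots$, with each appearing infinitely often.

Let $X_Q=\setZ_2\times Y$, where $\setZ_2$ is the group of $2$-adic integers, and let $S(\theta,z)=(\theta+1,z)$. For $\theta\in\setZ_2$, the quotient $\theta/2^m$ is a well-defined element of $\setR/\setZ$. We will choose numbers $0=m_0<m_1<\cdots$, and put
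\[\psi_k(\theta,z)=\bigl(\theta,\Phi^k_{\theta/2^{m_k}}z\bigr),\qquad \Psi_k=\psi_1\circ\dots\circ\psi_k,\qquad T_k=\Psi_kS\Psi_k^{-1}.\]
Here $\Psi_0$ is the identity. Observe that
\[\psi_kS^n\psi_k^{-1}(\theta,z)=\bigl(\theta+n,\Phi^k_{n/2^{m_k}}z\bigr).\]
For fixed $n$, this tends uniformly to $S^n$ as $m_k\to\infty$, and so $T_k^n$ tends uniformly to $T_{k-1}^n$. Choose $m_k\ge m_{k-1}+k$ so large that the uniform distance between $T_k^n$ and $T_{k-1}^n$ is less than $2^{-k}$ whenever $|n|\le2^{m_{k-1}}$. Such a number can be found by a search computable in $Q$.

The maps $T_k$ and their inverses converge uniformly, so $T=\lim_kT_k$ is a homeomorphism. It maps $\{\theta\}\times Y$ onto $\{\theta+1\}\times Y$, and
\begin{equation}
\label{e: approx}
d(T^nx,T_k^nx)\le2^{-k}\quad\text{for all }x\in X_Q\text{ and }|n|\le2^{m_k}.
\end{equation}
We regard $X_Q$ as a system with the action of $\setZ$ generated by $T$.

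\begin{lemma}
\label{lemma: returns}
Let $\Phi$ be one of the listed actions and let $t\in\setR/\setZ$. There is a sequence $(n_i)$ such that $T^{n_i}(0,z)\to(0,\Phi_tz)$ for every $z\in Y$.
\end{lemma}
\begin{proof}
For each $k$ with $\Phi^k=\Phi$, choose a multiple $n$ of $2^{m_{k-1}}$ such that $0\le n<2^{m_k}$ and $n/2^{m_k}$ is within $2^{-k}$ of $t$. The map $\psi_j$ fixes $(\theta,z)$ whenever $2^{m_j}$ divides $\theta$. Hence
\[T_k^n(0,z)=\Psi_k(n,z)=\bigl(n,\Phi_{n/2^{m_k}}z\bigr).\]
As $k\to\infty$, we have $n\to0$ in $\setZ_2$, and the result follows from \eqref{e: approx}.
\end{proof}

The elements $\exp(2\pi tv)$ with $v$ rational are dense in $G$. So if $C$ is a closed invariant subset of $X_Q$, then $\{z\colon(0,z)\in C\}$ is invariant under every move. The same holds for closed invariant subsets of $X_Q^2$, with the move applied to both coordinates. Products of the moves $A_{q,g}$ give a dense set of right translations of $Y$, so these sets are also invariant under all right translations.

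\begin{lemma}
\label{lemma: minimal}
The system $X_Q$ is minimal.
\end{lemma}
\begin{proof}
An orbit closure projects onto $\setZ_2$, so it meets $\{0\}\times Y$. By the remark above it contains $\{0\}\times Y$. It therefore contains $\{n\}\times Y$ for every $n\in\setZ$, and the union of these sets is dense.
\end{proof}

For $D\in Y$, let $p(D)$ be the pair $((0,e),(0,D))$. For closed sets $E\subseteq X_Q^2$ and $H\subseteq Y$, define
\begin{align*}
H(E)&=\{D\in Y\colon p(D)\in E\},\\
E(H)&=\{((\theta,z),(\theta,z'))\colon \theta\in\setZ_2\text{ and } z'z^{-1}\in H\}.
\end{align*}

\begin{lemma}
\label{lemma: transfer}\
\begin{enumerate}
\item If $E$ is invariant, then $H(E)$ is closed under bends. If $E$ is a factor relation, then $H(E)$ is also a subgroup of $Y$.
\item If $H$ is closed under bends, then $E(H)$ is invariant. If $H$ is also a subgroup, then $E(H)$ is a factor relation.
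\end{enumerate}
\end{lemma}
\begin{proof}
(1). By invariance under right translations, $((0,z),(0,z'))\in E$ if and only if $z'z^{-1}\in H(E)$. Applying $P_{q,g}$ to the pair $(e,D)$ and using \eqref{e: bend} gives closure under bends. Reflexivity, symmetry and transitivity of $E$ give the three axioms for a subgroup.

(2). By \eqref{e: bend}, $E(H)$ is preserved by $S$, by each $\psi_k$, and by their inverses. So it is preserved by each $T_k^n$, and, being closed, by each $T^n$. The last statement is immediate.
\end{proof}

For a convex set $J\subseteq Q$, the elements of $Y$ that are constant on $J$ form a closed subgroup that is closed under bends. Let $R^J$ be the factor relation that Lemma~\ref{lemma: transfer} associates with it.

\begin{proposition}
\label{prop: scattered}
Let $J\subseteq Q$ be convex.
\begin{enumerate}
\item If $J$ is scattered, then $R^J$ has distal quotient.
\item If $J$ is not scattered, then some proximal pair lies outside $R^J$.
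\end{enumerate}
In particular, $X_Q$ is distal if and only if $Q$ is scattered.
\end{proposition}
\begin{proof}
(1). Call $D$ \textit{rigid} on an interval $[r,s]$ if, for every $q\in[r,s]$, it is constant on $[r,q]$ or on $[q,s]$. This is a closed condition on $D$. If $D$ is rigid but not constant on $[r,s]$, then $D_r\ne D_s$.

A bend changes the restriction of a rigid $D$ to $[r,s]$ by a single isometry of $G$. This is clear for a bend at $q\le r$ or at $q\ge s$. For $r<q<s$, the isometry used by the bend fixes $D_q$. If $D$ is constant on $[r,q]$, then we may regard it as applied to all of $[r,s]$. If $D$ is constant on $[q,s]$, then nothing on $[r,s]$ changes. Hence the closed set
\[H_{r,s,\epsilon}=\{D\colon D\text{ is rigid on }[r,s]\text{ and }|D_r-D_s|=\epsilon\}\]
is closed under bends.

\begin{claim}
If $D$ is not constant on $J$, then it is rigid and not constant on some interval $[r,s]\subseteq J$.
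\end{claim}
\begin{proof}
Otherwise, every interval $[r,s]\subseteq J$ on which $D$ is not constant contains a $q$ such that $D$ is constant on neither $[r,q]$ nor $[q,s]$. In particular $r<q<s$. Start with one such interval and split repeatedly, always at the $q$ with least code. This embeds the dyadic rationals in $J$.
\end{proof}

Now take a pair $((\theta,z),(\theta',z'))$ outside $R^J$. If $\theta\ne\theta'$, then its orbit closure misses $R^J$ because $\theta-\theta'$ is invariant. If $\theta=\theta'$, then by the claim the pair lies in $E(H_{r,s,\epsilon})$ for some $[r,s]\subseteq J$ and $\epsilon>0$. This set is closed, invariant and disjoint from $R^J$.

(2). Let $t\mapsto a_t$ embed the dyadic rationals of $[0,1]$ in $J$, and let
\[f(q)=\sup\bigl(\{0\}\cup\{t\colon a_t\le q\}\bigr).\]
Then $f$ is non-decreasing and $f(a_t)=t$. Let $\mathbf i,\mathbf j$ be the usual quaternions. For $u:[0,1]\to\setR$, define $D^u$ by $D^u_q=\exp(\mathbf i\,u(f(q)))$. Conjugation by $\mathbf j$ inverts each $\exp(\mathbf ix)$. So the bend $B_{a_t,\mathbf j}$ turns $D^u$ into $D^{u'}$, where $u'=u$ on $[0,t]$ and $u'=2u(t)-u$ on $[t,1]$.

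Start with $u(t)=t$, so that $p(D^u)\notin R^J$. Bending successively at the points $a_{l/2^n}$, for $0<l<2^n$, folds $u$ into a function with values in $[0,2^{-n}]$. By Lemma~\ref{lemma: transfer}(1), applied to the orbit closure of $p(D^u)$, that orbit closure contains $p(e)\in\Delta$. So $p(D^u)$ is proximal.

For the final statement, suppose that $Q$ is scattered. By (1), a proximal pair lies in $R^Q$, so its difference $D$ is constant. Bends fix a constant $D$. So $E(\{D\})$ contains the orbit closure of the pair, and hence meets $\Delta$. Thus $D=e$. The converse follows from (2).
\end{proof}

\section{Deriving $\ATR_0$ from $\FST$}
\label{sect: reversal}

\noindent Let $K\subseteq2^Q$ be the closed set of initial segments of $Q$, including $\emptyset$ and $Q$. We will show that any weak tower for $X_Q$ takes $K$ apart by repeatedly removing isolated points. The reason is that two opposite links that are close together in $Q$ are almost invisible, until the chain is bent between them.

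\begin{proposition}[$\ACA_0$]
\label{prop: list}
From a weak tower for $X_Q$, we can arithmetically find a sequence that contains every initial segment of $Q$.
\end{proposition}
\begin{proof}
Let $(R_\beta)_{\beta\le\alpha}$ be the tower and let $H_\beta=H(R_\beta)$. For $I\in K$ and $g\in G$, let $s(I,g)\in Y$ take the value $1$ on $I$ and the value $g$ elsewhere. The function $s$ is continuous, so
\[K_\beta=\{I\in K\colon s(I,g)\in H_\beta\text{ for all }g\in G\}\]
is closed, uniformly in $\beta$. We have $K_0=K$ and $K_\alpha=\{Q\}$, and $K_\lambda=\bigcap_{\beta<\lambda}K_\beta$ at limits.

\begin{claim}
If $\beta<\alpha$ and $I$ is a non-isolated point of $K_\beta$, then $I\in K_{\beta+1}$.
\end{claim}
\begin{proof}
Take points $I_n\ne I$ of $K_\beta$ converging to $I$. Let $I_n^-\subsetneq I_n^+$ be the two sets $I$ and $I_n$ in increasing order. Fix $g,h\in G$, and let
\[D^n=s(I_n^-,g)\,s(I_n^+,g^{-1}).\]
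As $H_\beta$ is a subgroup, $D^n\in H_\beta$. The value of $D^n$ is $g$ on $I_n^+\setminus I_n^-$ and $1$ elsewhere. Each element of $Q$ lies in only finitely many of the sets $I_n^+\setminus I_n^-$, so $D^n\to e$.

Choose $q_n\in I_n^+\setminus I_n^-$ and let $\widehat D^n=B_{q_n,h}D^n$, which also lies in $H_\beta$. From the definition of a bend,
\[\widehat D^n_r=\begin{cases}1&r\in I_n^-\\ g&r\in I_n^+\setminus I_n^-\\ ghg^{-1}h^{-1}&r\notin I_n^+.\end{cases}\]
Hence $\widehat D^n\to s(I,ghg^{-1}h^{-1})$. The inverse of a bend is a bend, so by Lemma~\ref{lemma: transfer}(1) the orbit closure of $p(\widehat D^n)$ contains $p(D^n)$. It follows that $F(p(\widehat D^n))\to0$. Therefore
\[p\bigl(s(I,ghg^{-1}h^{-1})\bigr)\in R_\beta^*\subseteq R_{\beta+1}.\]

Finally, every element of $G$ is a commutator. Write it as $\exp(2w)$ with $w$ pure, let $g=\exp(w)$, and let $h$ be a pure unit quaternion orthogonal to $w$. Then $hg^{-1}h^{-1}=g$, and so $ghg^{-1}h^{-1}=\exp(2w)$.
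\end{proof}

Let $I\ne Q$ be an initial segment. The set $\{\beta\colon I\notin K_\beta\}$ exists and is non-empty. Its least element is neither $0$ nor a limit, so it has the form $\beta+1$. By the claim, $I$ is an isolated point of $K_\beta$.

For each $\beta$ and each basic clopen set $U\subseteq2^Q$ such that $K_\beta\cap U$ has exactly one point, list that point. This is arithmetical by Lemma~\ref{lemma: coding}. Together with $Q$ itself, the list contains every initial segment.
\end{proof}

The connection between $\ATR_0$ and scattered linear orders is due to Clote \cite{Clote}. We will use the following form of the perfect set theorem, which is equivalent to $\ATR_0$ over $\ACA_0$ \cite[Theorem V.5.5]{Simpson}: if a tree $\tree\subseteq2^{<\setN}$ has no non-empty perfect subtree, then some sequence contains all of its paths. Recall that in the Kleene-Brouwer ordering, $\sigma<\tau$ if $\sigma$ properly extends $\tau$ or branches off to the left of $\tau$. The extensions of any node form a convex set.

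\begin{theorem}
\label{thm: FST}
Over $\ACA_0$, the following are equivalent.
\begin{enumerate}
\item $\ATR_0$.
\item If a minimal system is distal over $R$, then it has a Furstenberg tower from $R$.
\item $\FST$.
\item Every minimal distal action of $\setZ$ has a weak tower.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm: upper} and Lemma~\ref{lemma: weak}, each statement implies the next. Assume (4), and let $\tree\subseteq2^{<\setN}$ be a tree with no non-empty perfect subtree. We may assume that $\tree$ is infinite. Let $Q$ be $\tree$ under the Kleene-Brouwer ordering.

\begin{claim}
$Q$ is scattered.
\end{claim}
\begin{proof}
Otherwise $Q$ has an infinite densely ordered subset $A$. Let $\mathcal P$ be the non-empty subtree of nodes that have at least two extensions in $A$. We show that $\mathcal P$ is perfect. If $\sigma\in\mathcal P$, then by convexity it has extensions $a<b<c$ in $A$. Fix $n$ greater than their lengths. Infinitely many elements of $A$ lie between $a$ and $b$, so two of them extend a common node $\tau$ of length $n$. Similarly, two elements of $A$ between $b$ and $c$ extend a common node $\tau'$ of length $n$. Both $\tau$ and $\tau'$ extend $\sigma$ and lie in $\mathcal P$. If they were equal, then $b$ would extend $\tau$ by convexity, but $b$ is too short.
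\end{proof}

By Lemma~\ref{lemma: minimal} and Proposition~\ref{prop: scattered}, $X_Q$ is minimal and distal. So (4) and Proposition~\ref{prop: list} give a sequence containing every initial segment of $Q$. For a path $f$ through $\tree$, the nodes that branch off to the left of $f$ form an initial segment $I$. We can recover $f$ from $I$ by a fixed recursion, because $f(n)=0$ if and only if the node $(f\until{n})0$ lies in $\tree\setminus I$. Applying this recursion to each term of the sequence gives a sequence containing every path.
\end{proof}

\section{Maximal Distal Factors}
\label{sect: MDF}

\noindent In $\FST$, distality is a hypothesis, and it bounds the length of the tower. To find a maximal distal factor we must decide which parts of a system are distal, and this takes more. The next theorem completes the proof of Theorem~\ref{thm: main}.

\begin{theorem}
Over $\ACA_0$, the following are equivalent.
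\begin{enumerate}
\item $\PCA_0$.
\item $\MDF$.
\item Every minimal action of $\setZ$ has a maximal distal factor.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1), and let $(X,\Gamma)$ be minimal. The set of basic balls of $X^2$ that contain a proximal pair exists by $\Sigma^1_1$ comprehension. So the closure $C$ of the set of proximal pairs has a code. It is arithmetical to say that a closed set is a factor relation containing $C$. Hence the set of basic balls that miss some such relation also exists. The complement $R$ of their union is the intersection of all factor relations containing $C$, and so it is the least such relation.

Every factor relation with distal quotient contains all proximal pairs, and so contains $R$. To see that $R$ has distal quotient, suppose that the orbit closure of $(x,y)$ meets $R$. By Lemma~\ref{lemma: AE}, there is an $x'$ proximal to $x$ with $(x',y)\in R$. Then $(x,x')\in R$, and so $(x,y)\in R$. This proves (2), which clearly implies (3).

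Assume (3). Let $(\tree_n)$ be a sequence of subtrees of $\setN^{<\setN}$. It suffices to show that the set of $n$ such that $\tree_n$ has no path exists \cite[Lemma VI.1.1]{Simpson}. Let $L_n$ be the Kleene-Brouwer ordering of the tree
\[\{\sigma\colon\langle\lfloor\sigma(i)/2\rfloor\colon i<|\sigma|\rangle\in\tree_n\}.\]
If $\tree_n$ has no path, then $L_n$ is a well-ordering \cite[Lemma V.1.3]{Simpson}. If $\tree_n$ has a path, then $L_n$ contains a copy of the Kleene-Brouwer ordering of $2^{<\setN}$. The nodes ending in $0$ are densely ordered in that copy, so $L_n$ is not scattered.

Let $Q=\{r_0\}+L_0+\{r_1\}+L_1+\cdots$ and $J_n=[r_n,r_{n+1}]$. Let $R$ be a maximal distal factor of $X_Q$. If $\tree_n$ has no path, then $R^{J_n}$ has distal quotient by Proposition~\ref{prop: scattered}, and so $R\subseteq R^{J_n}$. If $\tree_n$ has a path, then some proximal pair lies outside $R^{J_n}$, and every proximal pair lies in $R$. Hence $\tree_n$ has no path if and only if $R\subseteq R^{J_n}$. This condition is arithmetical.
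\end{proof}

\section{The Complexity of Towers}
\label{sect: complexity}

\noindent The proofs above also locate the towers of computable systems in the hyperarithmetical hierarchy.

\begin{corollary}\
\begin{enumerate}
\item Every computable minimal distal system has a hyperarithmetical Furstenberg tower along a computable well-ordering.
\item For every computable ordinal $\xi$, there is a computable minimal distal homeomorphism of $2^\setN\times(S^3)^\setN$ such that $\emptyset^{(\xi)}$ is arithmetical in each of its towers.
\end{enumerate}
\end{corollary}
\begin{proof}
(1). The set of indices of computable well-orderings is not $\Sigma^1_1$. So the formula $\varphi$ in the proof of Theorem~\ref{thm: upper} fails for some computable well-ordering. A hierarchy along that well-ordering is hyperarithmetical.

(2). The set $\emptyset^{(\xi)}$ is a $\Pi^0_2$ singleton \cite[Chapter II]{Sacks}, so it is computable from the unique path $f$ of some computable subtree of $\setN^{<\setN}$. Coding $f$ as $0^{f(0)}10^{f(1)}1\cdots$ gives a computable tree $\tree\subseteq2^{<\setN}$ whose other paths have only finitely many $1$'s. Its Kleene-Brouwer ordering $Q$ is scattered, and $X_Q$ is a computable system. By Proposition~\ref{prop: list} and the proof of Theorem~\ref{thm: FST}, every path of $\tree$ is arithmetical in every weak tower for $X_Q$.
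\end{proof}

Day's principles concern a single map on Cantor space. Our examples cannot be found there, because a distal homeomorphism of a zero-dimensional compact space is equicontinuous \cite{AGW}. They can be found there if larger groups are allowed. Replace $G$ by the alternating group $A_5$ with the discrete metric, and let the free group on the moves act on the Cantor space $Y=G^Q$. Lemmas~\ref{lemma: minimal} and~\ref{lemma: transfer} hold for this action with the coordinate $\theta$ omitted. The proofs of Proposition~\ref{prop: scattered}(1) and Proposition~\ref{prop: list} then go through, since $A_5$ is generated by commutators. So $\FST$ for actions of countable groups on Cantor space is also equivalent to $\ATR_0$.

Our base theory has been $\ACA_0$, where the usual ways of coding closed subsets of a compact space agree. We have not addressed weaker base theories.

\begin{question}
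With closed sets coded by their complements, does $\FST$ imply $\ACA_0$ over $\RCA_0$?
\end{question}

Our construction of a single isometric extension goes beyond $\ACA_0$ only in Corollary~\ref{cor: semisimple}.

\begin{question}
Does $\ACA_0$ prove that every point of a distal system is almost periodic?
\end{question}

The later structure theorems allow proximal extensions as well as isometric ones, and change the underlying space as the tower is built.

\begin{question}
Is Veech's structure theorem for point-distal systems \cite{Veech} equivalent to $\ATR_0$? Is the structure theorem for arbitrary minimal systems \cite{EGS} equivalent to $\PCA_0$?
\end{question}

\end{document}
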